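\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{eje}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nor}{\trianglelefteq}

\keywords{Powerful $p$-groups, control of fusion, saturated fusion systems, resistant groups}
\subjclass[2020]{20D15, 20D20, 20E18, 20J06}

\begin{document}

\title{Powerful $p$-groups are resistant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Burnside, the normalizer of an abelian Sylow $p$-subgroup controls $p$-fusion. We prove that ``abelian'' can be replaced by ``powerful'', for every prime $p$ and in every saturated fusion system. More generally, a weakly closed subgroup is normal in the fusion system whenever it is powerfully embedded in a strongly closed subgroup. It follows that a finite or profinite group with a powerful Sylow $p$-subgroup has the same mod $p$ cohomology as its Sylow normalizer, and that blocks with powerful defect groups are controlled. The proof does not use the classification of finite simple groups.
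\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and write $\mathbf p=p$ for $p$ odd and $\mathbf p=4$ for $p=2$. A subgroup $T$ of a finite $p$-group $U$ is powerfully embedded in $U$ if $[T,U]\leq T^{\mathbf p}$, and $U$ is powerful if it is powerfully embedded in itself. Since the work of Lubotzky and Mann \cite{LuMa}, the guiding question about these groups has been how much of the theory of abelian groups survives for them. Their internal structure is by now well understood. For instance, Gonz\'alez-S\'anchez and Zugadi-Reizabal \cite{GZ} showed that for $p\geq 5$ the equality $d(P)=\log_p|\Omega_1(P)|$, familiar from abelian groups, singles out exactly the powerful ones. Much less is known about how a powerful group can sit inside a finite group as a Sylow subgroup.

In the abelian case the basic result is Burnside's fusion theorem. If $P$ is an abelian Sylow $p$-subgroup of $G$, then $N_G(P)$ controls $p$-fusion: whenever $Q$ and $Q^g$ are both contained in $P$, one has $g\in C_G(Q)N_G(P)$. A $p$-group $P$ for which this holds in every finite group with Sylow subgroup $P$ is called a Swan group \cite{MP}. It is called resistant if, more generally, it is normal in every saturated fusion system over $P$ \cite{St,DRV}.

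For odd $p$, groups whose elements of order $p$ are central are Swan groups by Henn and Priddy \cite{HP}, and metacyclic groups, which are powerful, are resistant by Stancu \cite{St}. For an arbitrary powerful Sylow subgroup we know of only two weaker statements. The normalizer controls transfer, by a theorem of Mann which is recalled and extended by Moravec in \cite{Mo}. It controls fusion if $G$ is $p$-soluble, because Khukhro \cite{Kh} proved that $G$ then has $p$-length at most one. A parallel theorem of Gonz\'alez-S\'anchez and Weigel \cite{GW}, on Sylow subgroups that are $p$-central of small height, is also confined to $p$-soluble groups, and they show that it fails without this restriction. We prove that for powerful groups no restriction is needed.

\begin{thmA}
For every prime $p$, every powerful finite $p$-group $P$ is resistant. Thus the saturated fusion systems over $P$ are precisely those of the groups $P\rtimes H$, where $H$ is a $p'$-subgroup of $\Aut(P)$.
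\end{thmA}

In particular, no exotic fusion system lives on a powerful group. Theorem A is the case $T=U=S$ of the next result, which applies to fusion systems over arbitrary $p$-groups.

\begin{thmB}
Let $\F$ be a saturated fusion system over a finite $p$-group $S$, and let $T\leq U\leq S$. Suppose that
\begin{enumerate}
\item $U$ is strongly closed and $T$ is weakly closed in $\F$,
\item $T$ is powerfully embedded in $U$.
\end{enumerate}
Then $T$ is normal in $\F$.
\end{thmB}

Taking $T=U$, every strongly closed powerful subgroup is normal. This extends Glauberman's theorem on strongly closed abelian subgroups \cite{Gl}. Taking $U=S$, every weakly closed powerfully embedded subgroup is normal. This extends the fusion form of Gr\"un's theorem on weakly closed central subgroups.

The proof has two ingredients. Bounds of Fern\'andez-Alcober \cite{Fe} on orders of commutators lead to a non-trivial normal subgroup in a minimal counterexample. For odd $p$ we then find an element of order $p^2$ that acts quadratically on a normal elementary abelian subgroup, and we show that its $p$-th power is fixed by all its conjugates. For finite groups the outcome is as follows.

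\begin{thmC}
Let $G$ be a finite group with a powerful Sylow $p$-subgroup $P$. Then
\begin{enumerate}
\item $N_G(P)$ controls $p$-fusion in $G$,
\item restriction gives isomorphisms
$$H^*(G,\Fp)\cong H^*(N_G(P),\Fp)\cong H^*(P,\Fp)^{N_G(P)},$$
\item $P$ centralizes every chief factor of $G$ of $p$-power order.
\end{enumerate}
\end{thmC}

For $p$-soluble groups, part (3) is a restatement of Khukhro's theorem.

Section 2 contains the tools on powerful groups, fusion systems and quadratic elements. Section 3 contains the proofs of the three theorems, their consequences for profinite groups and blocks, and examples that delimit the hypotheses.

\textit{Notation}: For a $p$-group $P$, the subgroup $\Omega_1(P)$ is generated by the elements of order $p$, the subgroup $P^{n}$ is generated by the $n$-th powers, and $d(P)$ is the least size of a generating set. We write $c_x$ for the map $y\mapsto xyx^{-1}$, and $\Aut_Q(R)$ for the group of automorphisms of $R$ induced by $N_Q(R)$. For fusion systems we follow \cite{AKO}.

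\section{Closed subgroups and quadratic elements}

All that we use about powerful groups is in the first lemma.

\begin{lem}
\label{powerful}
Let $T$ be powerfully embedded in a finite $p$-group $U$.
\begin{enumerate}
\item[\textup{(i)}] For each $i\geq 0$, the subgroup $T^{p^i}$ is powerfully embedded in $U$ and equals $\{t^{p^i}\mid t\in T\}$.
\item[\textup{(ii)}] Put $B=\Omega_1(T^p)$. If $v\in U$ and $v^p=1$, then $[B,v]=1$ and $[T,v]\leq B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is due to Lubotzky and Mann \cite{LuMa}; see also \cite[Chapter 2]{DDMS}.

For (ii) we use the following case of \cite[Theorem 1]{Fe}, valid for all primes. If $x,v$ are elements of a powerful $p$-group and $v^p=1$, then $[x,v]^p=1$; and if in addition $x^{p^2}=1$, then $[x^p,v]=1$.

The group $\langle v\rangle T$ is powerful, because its derived subgroup is contained in $[T,U]\leq T^{\mathbf p}$. Hence for $t\in T$ the element $[t,v]\in T^p$ has order at most $p$, and so lies in $B$. By (i), each element of order $p$ in $T^p$ is of the form $x^p$ with $x\in T$ of order $p^2$, so it commutes with $v$.
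\end{proof}

Let $\F$ be a saturated fusion system over $S$. A subgroup $Q\leq S$ is weakly closed if every morphism $Q\to S$ in $\F$ has image $Q$. It is strongly closed if every morphism defined on a subgroup of $Q$ has its image in $Q$. It is normal, written $Q\nor\F$, if every morphism $R\to S$ extends to a morphism $RQ\to S$ that maps $Q$ onto itself. Each of these properties implies the previous one, and all of them imply $Q\nor S$. If $Q\nor\F$, then every $\Aut_\F(Q)$-invariant subgroup of $Q$ is normal in $\F$ too.

We call $E\leq S$ an Alperin subgroup if it is fully normalized, centric and radical. In that case $C_S(E)\leq E$ and $O_p(\Aut_\F(E))=\Inn(E)$. The following facts are standard; see \cite[Sections I.2, I.3, I.5 and II.5]{AKO}.

\begin{enumerate}
\item[(F1)] If $Q$ is fully normalized, then $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$, and every $\alpha\in\Aut_\F(Q)$ extends in $\F$ to the subgroup
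$$N_\alpha=\{x\in N_S(Q)\mid \alpha c_x\alpha^{-1}\in\Aut_S(Q)\}.$$
\item[(F2)] Every morphism of $\F$ is a composite of restrictions of $\F$-automorphisms of Alperin subgroups (Alperin's fusion theorem).
\item[(F3)] For every $Q\leq S$ there is a morphism $\psi\colon N_S(Q)\to S$ such that $\psi(Q)$ is fully normalized. If $Q$ is fully normalized, then $N_\F(Q)$ is a saturated fusion system over $N_S(Q)$ in which $Q$ is normal.
\item[(F4)] If $Q\nor\F$, then the morphisms between subgroups containing $Q$ induce a saturated fusion system $\F/Q$ over $S/Q$.
\end{enumerate}

The next two lemmas are variants of well-known criteria (compare \cite[Section I.4]{AKO}). We prove them in the form that we need.

\begin{lem}
\label{alperin}
Let $Q\nor S$.
\begin{enumerate}
\item[\textup{(i)}] If $E$ is an Alperin subgroup and $\Aut_Q(E)\leq O_p(\Aut_\F(E))$, then $Q\leq E$.
\item[\textup{(ii)}] If $Q\nor\F$, then $\Aut_Q(R)\nor\Aut_\F(R)$ for every $R\leq S$.
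\item[\textup{(iii)}] $Q\nor\F$ if and only if $Q$ is weakly closed and lies in every Alperin subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the elements of $N_Q(E)$ induce inner automorphisms of $E$, so $N_Q(E)\leq EC_S(E)=E$. Thus $E$ is self-normalizing in the $p$-group $QE$, and $QE=E$.

For (ii), extend $\alpha\in\Aut_\F(R)$ to an automorphism $\tilde\alpha$ of $RQ$ preserving $Q$. Then $\alpha c_x\alpha^{-1}=c_{\tilde\alpha(x)}$ for $x\in N_Q(R)$.

One implication of (iii) follows from (i) and (ii), and the other from (F2).
\end{proof}

\begin{lem}
\label{normal}
\begin{enumerate}
\item[\textup{(i)}] If $U$ is strongly closed and $Z\leq Z(U)$ is weakly closed, then $Z\nor\F$.
\item[\textup{(ii)}] Suppose that $Q\leq R\leq S$, that $Q\nor\F$ and that $R/Q\nor\F/Q$. Then $R$ is strongly closed and $C_R(Q/\Phi(Q))\nor\F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an Alperin subgroup.

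(i) The subgroup $U\cap E$ is invariant under $\Aut_\F(E)$. The $\F$-automorphisms of $E$ that are trivial on both $U\cap E$ and $E/(U\cap E)$ form a normal $p$-subgroup of $\Aut_\F(E)$, and this subgroup contains $\Aut_Z(E)$. Lemma \ref{alperin} gives $Z\leq E$, and then $Z\nor\F$.

(ii) A morphism defined on a subgroup $R_0\leq R$ extends to $R_0Q$, and the induced morphism of $\F/Q$ has its image in $R/Q$. So $R$ is strongly closed.

Put $D=C_R(Q/\Phi(Q))$. Then $Q\leq D$. A morphism defined on $D$ preserves $Q$ and has its image in $R$, so this image is $D$. Thus $D$ is weakly closed.

We know that $Q\leq E$. Consider the $\alpha\in\Aut_\F(E)$ that are trivial on $Q/\Phi(Q)$ and induce an element of $\Aut_{R/Q}(E/Q)$ on $E/Q$. By Lemma \ref{alperin}(ii), applied in $\F/Q$, they form a normal subgroup of $\Aut_\F(E)$. A $p'$-element of this subgroup is trivial on $Q$ and on $E/Q$, hence on $E$. So the subgroup is a $p$-group. It contains $\Aut_D(E)$, and Lemma \ref{alperin} gives $D\leq E$, and then $D\nor\F$.
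\end{proof}

Now let $V$ be a finite-dimensional vector space over $\Fp$. An element $a\in\GL(V)$ is quadratic if $(a-1)^2=0$. Studying a pair of such elements through Dickson's theorem is a classical device from the theory of $p$-stability \cite[Section 3.8]{Go}. What we want from it is information about the centre of the group they generate.

\begin{lem}
\label{pair}
Let $p$ be odd, let $a,b\in\GL(V)$ be quadratic, and put $X=\langle a,b\rangle$. Then $X$ induces a $p$-group on $C_V(Z(X))$.
\end{lem}

\begin{proof}
Put $\alpha=a-1$, $\beta=b-1$ and $\tau=\alpha\beta+\beta\alpha$. Since $\alpha^2=\beta^2=0$, the map $\tau$ commutes with $\alpha$ and $\beta$. Hence $X$ preserves the primary decomposition of $V$ under $\tau$, which we write as
$$V=V_0\oplus V_1\oplus\dots\oplus V_r.$$
Here $\tau$ is nilpotent on $V_0$, which may be zero. For $i\geq 1$ the space $V_i$ is non-zero, and the eigenvalues of $\tau$ on it are the Galois conjugates of some $\lambda_i\neq 0$. Let $X_i$ be the group that $X$ induces on $V_i$. From $(\alpha\beta)^n=\tau^{n-1}\alpha\beta$ we see that all sufficiently long words in $\alpha$ and $\beta$ vanish on $V_0$. So $X_0$ is a $p$-group, and it suffices to show that $C_V(Z(X))\leq V_0$.

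Let $i\geq 1$, and let $M$ be a composition factor of the $X$-module $V_i\otimes\overline{\mathbb F}_p$. On $M$ the map $\tau$ is a scalar $\lambda$ conjugate to $\lambda_i$. Take $0\neq v\in M$ with $\alpha v=0$. Then $\alpha\beta v=\lambda v$. Hence $v,\beta v$ is a basis of $M$, in which $a$ and $b$ have the matrices
$$\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
All the composition factors are therefore Galois conjugate and have the same kernel. So $X_i$ has a normal $p$-subgroup whose quotient is the group $H$ generated by these two matrices.

By Dickson's theorem \cite[Theorem 2.8.4]{Go}, either $H=\SL_2(\Fp(\lambda))$, or $|\Fp(\lambda)|=9$ and $H\cong\SL_2(5)$. In each case $-1\in H$, and $H/\{\pm1\}$ is non-abelian simple or isomorphic to $A_4$. An involution of $X_i$ lying over $-1\in H$ acts as $-1$ on every composition factor, and hence on $V_i$, because $p$ is odd. We conclude that $-1\in X_i$ and that $X_i/\{\pm 1\}$ has no chief factor of order $2$.

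Let $N$ consist of the elements of $X$ that are trivial on $V_0$ and act by a sign on each of $V_1,\dots,V_r$. Then $N\leq Z(X)$, and $X/N$ is a subdirect product of $X_0$ and the groups $X_i/\{\pm1\}$. Each chief factor of a subdirect product is isomorphic to a chief factor of one of its factors, so $X/N$ has no chief factor of order $2$. For $i\geq1$ the group $X_i$ has one, and so it is not a quotient of $X/N$. Hence some element of $N$ acts as $-1$ on $V_i$. It follows that $C_V(Z(X))\leq C_V(N)=V_0$.
\end{proof}

\begin{pro}
\label{fixed}
Let $p$ be odd, let $G\leq\GL(V)$, and let $a\in G$ be quadratic. Suppose that $z\in V$ is fixed by
\begin{enumerate}
\item[\textup{(i)}] the centralizer $C_G(a)$, and
\item[\textup{(ii)}] every $G$-conjugate $b$ of $a$ such that $\langle a,b\rangle$ is a $p$-group.
\end{enumerate}
Then $z$ is fixed by every $G$-conjugate of $a$.
\end{pro}

\begin{proof}
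Let $b$ be any conjugate of $a$, and put $X=\langle a,b\rangle$. By (i), the vector $z$ lies in $C_V(Z(X))$. Let $K$ be the kernel of the action of $X$ on this subspace, and let $Y$ be a Sylow $p$-subgroup of $X$ containing $a$. By Lemma \ref{pair} we have $X=KY$, so $K$ is transitive on the Sylow $p$-subgroups of $X$. Choose $k\in K$ with $kbk^{-1}\in Y$. Then $kbk^{-1}$ fixes $z$ by (ii). Since $k$ fixes $z$, so does $b$.
\end{proof}

\section{Control of fusion by powerful $p$-groups and pro-$p$ groups}

We prove Theorem B first, and derive everything else from it.

\begin{proof}[Proof of Theorem B]
Suppose that the theorem is false, and take a counterexample with $|S|$ as small as possible. Clearly $T\neq 1$. Let $m$ be the largest integer with $T^{p^m}\neq1$, and put $Z=T^{p^m}$. By Lemma \ref{powerful}(i), the group $Z$ is elementary abelian and central in $U$. If $m=0$, then $T=Z$ is normal by Lemma \ref{normal}(i). So $m\geq 1$.

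\medskip
\noindent\textit{Step 1. We may assume that $U$ contains a non-trivial normal subgroup of $\F$.}

If $Z$ is weakly closed, then $Z\nor\F$ by Lemma \ref{normal}(i). Assume that it is not. Among the subgroups $E\geq Z$ that admit a morphism $\alpha\colon E\to S$ with $\alpha(Z)\neq Z$, choose one of the largest order. Decompose $\alpha$ as in (F2), and pass to the first automorphism in the decomposition that moves $Z$. Its domain contains $Z$ and has order at least $|E|$. So we may take $E$ to be an Alperin subgroup and $\alpha\in\Aut_\F(E)$. Put
$$R=\Omega_1(U\cap E),\qquad B=\Omega_1(T^p).$$
The subgroup $R$ contains $Z$ and is invariant under $\Aut_\F(E)$. By Lemma \ref{powerful}(ii), it is centralized by $B$.

We claim that $B\leq E$. Let $K$ be the kernel of the action of $\Aut_\F(E)$ on $R$, and put $C=N_S(E)\cap C_S(R)$. By (F1), the group $\Aut_C(E)=\Aut_S(E)\cap K$ is a Sylow $p$-subgroup of $K$. The Frattini argument gives $\alpha=\beta\kappa$, where $\kappa\in K$ and $\beta\in\Aut_\F(E)$ normalizes $\Aut_C(E)$. Then $\beta(Z)=\alpha(Z)\neq Z$, and $\beta$ extends to $CE$ by (F1). The maximality of $|E|$ forces $C\leq E$. In particular $N_B(E)\leq E$. As $B\nor S$, this says that $E$ is self-normalizing in $BE$, and the claim follows.

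Put $A_0=\Omega_1(Z(R))$, a non-trivial $\Aut_\F(E)$-invariant subgroup of $U$. By the claim, $B$ is contained in $R$, and hence in $A_0$. Lemma \ref{powerful}(ii) now gives
$$[T,A_0]\leq B\leq A_0.$$
Therefore $TE\leq N_S(A_0)$. By (F3) there is a morphism $\psi\colon N_S(A_0)\to S$ such that $A_1=\psi(A_0)$ is fully normalized. Since $T$ is weakly closed, we have $\psi(T)=T$, and so $\psi(Z)=Z$. Since $U$ is strongly closed, we have $A_1\leq U$.

The saturated system $N_\F(A_1)$ satisfies the hypotheses of the theorem, with the subgroups $T\leq U\cap N_S(A_1)$. It contains the automorphism $\psi\alpha\psi^{-1}$ of $\psi(E)$, which moves the characteristic subgroup $Z$ of $T$. So $T$ is not normal in $N_\F(A_1)$. By minimality $N_S(A_1)=S$, and we replace $\F$ by $N_\F(A_1)$. This completes Step 1.

\medskip
If $1\neq Q\nor\F$ and $Q\leq U$, then the subgroups $TQ/Q\leq U/Q$ satisfy the hypotheses of the theorem in $\F/Q$. By minimality,
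\begin{equation}
\label{quotient}
TQ/Q\nor\F/Q\qquad\text{whenever $1\neq Q\nor\F$ and $Q\leq U$.}
\end{equation}
Let $A$ be minimal among these subgroups $Q$. It is elementary abelian, and $\Aut_\F(A)$ acts irreducibly on it. Put
$$D=C_{TA}(A),\qquad G=\Aut_\F(D).$$
Then $A\leq D\leq U$, and $D\nor\F$ by \eqref{quotient} and Lemma \ref{normal}(ii). Hence every $\F$-automorphism of $A$ extends to $D$, and $G$ is irreducible on $A$. In particular, every normal $p$-subgroup of $G$ centralizes $A$.

Let $L$ be the normal closure of $\Aut_T(D)$ in $G$. A non-trivial $G$-invariant subgroup $Q$ of $D$ is normal in $\F$. By \eqref{quotient} and Lemma \ref{alperin}(ii), the image of $G$ in $\Aut(D/Q)$ normalizes the $p$-group $\Aut_{TQ/Q}(D/Q)$. Thus
\begin{equation}
\label{pgroup}
\text{$L$ induces a $p$-group on $D/Q$ for every $G$-invariant $1\neq Q\leq D$.}
\end{equation}

\medskip
\noindent\textit{Step 2. The group $D$ is elementary abelian.}

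Otherwise \eqref{pgroup} applies to $Q=\Phi(D)$ and shows that $L$ is a $p$-group. Then $L$ centralizes $A$, so $T\leq D$. By Lemma \ref{alperin}(iii), every Alperin subgroup contains $D$, and hence $T$. The same lemma gives $T\nor\F$, contrary to our assumption.

\medskip
\noindent\textit{Step 3. The prime $p$ is odd.}

Put $W=T^{p^{m-1}}$, so that $W^p=Z$, and choose $w\in W$ with $z=w^p\neq1$. By Step 2 we have $w\notin D$, which means that
\begin{equation}
\label{moves}
[w,A]\neq1.
\end{equation}
For $p=2$, Lemma \ref{powerful}(i) gives $[W,U]\leq W^4=1$, and this contradicts \eqref{moves}.

\medskip
\noindent\textit{Step 4. The final contradiction.}

We have $[W,U]\leq Z\leq D\cap Z(U)$. Consequently the element $a=c_w\in G$ is quadratic on the $\Fp$-vector space $D$, and $z\in D$. Since $p$ is odd, we also have
\begin{equation}
\label{power}
(xd)^p=x^pd^p[d,x]^{\binom p2}=x^p\in Z\qquad\text{for all $x\in W$ and $d\in D$.}
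\end{equation}
The group $WD/D=(TD/D)^{p^{m-1}}$ is characteristic in $TD/D$, and therefore normal in $\F/D$ by \eqref{quotient}. By Lemma \ref{normal}(ii), the subgroup $WD$ is strongly closed.

Suppose that $\gamma\in G$ satisfies $\gamma a\gamma^{-1}\in\Aut_S(D)$. By (F1), the automorphism $\gamma$ extends to a morphism defined on $\langle w\rangle D$. Let $w_\gamma$ be the image of $w$ under such an extension. Then
\begin{equation}
\label{lift}
w_\gamma\in WD,\qquad \gamma a\gamma^{-1}=c_{w_\gamma}\ \text{on $D$},\qquad \gamma(z)=w_\gamma^{\,p}.
\end{equation}
We use this to check the two hypotheses of Proposition \ref{fixed}.

First let $\gamma\in C_G(a)$. By \eqref{lift}, the element $w^{-1}w_\gamma$ lies in $WD\leq TA$ and centralizes $D$, so it belongs to $C_{TA}(A)=D$. Now \eqref{power} gives $\gamma(z)=w_\gamma^{\,p}=w^p=z$.

Next let $b=\delta a\delta^{-1}$, with $\delta\in G$, and suppose that $\langle a,b\rangle$ is a $p$-group. By (F1) there is $\gamma\in G$ with $\gamma\langle a,b\rangle\gamma^{-1}\leq\Aut_S(D)$. By \eqref{lift} and \eqref{power} we have $\gamma(z)\in Z$. Applying \eqref{lift} to $\gamma\delta$ shows that $\gamma b\gamma^{-1}$ is conjugation by an element of $WD\leq U$, so it centralizes $Z$. Hence $\gamma b\gamma^{-1}$ fixes $\gamma(z)$, that is, $b$ fixes $z$.

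By Proposition \ref{fixed}, the normal closure $L_0$ of $a$ in $G$ fixes $z$. So $Q=C_D(L_0)$ is a non-trivial $G$-invariant subgroup of $D$. The group $L_0$ is trivial on $Q$. It is contained in $L$, so by \eqref{pgroup} it induces a $p$-group on $D/Q$. Therefore $L_0$ is a normal $p$-subgroup of $G$, and it centralizes $A$. As $a\in L_0$, this contradicts \eqref{moves}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\F$ be a saturated fusion system over $P$. Theorem B, with $T=U=S=P$, shows that every morphism of $\F$ is the restriction of an element of $\Aut_\F(P)$. By (F1), the group $\Inn(P)$ is a normal Sylow $p$-subgroup of $\Aut_\F(P)$. It has a complement $H$ by the Schur--Zassenhaus theorem, and $\F$ is the fusion system of $P\rtimes H$. Conversely, the fusion system of a finite group over a Sylow subgroup is always saturated.
\end{proof}

\begin{proof}[Proof of Theorem C]
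Part (1) is Theorem A for the fusion system of $G$ over $P$. Part (2) follows from (1) and the theorem of Cartan and Eilenberg \cite[Theorem XII.10.1]{CE}, by which restriction identifies the mod $p$ cohomology of a finite group with the stable elements in the cohomology of a Sylow $p$-subgroup.

The hypothesis on $G$ is inherited by quotients. So in (3) it is enough to consider a minimal normal subgroup $V$ of $G$ that is a $p$-group. By (1) we have $G=C_G(V)N_G(P)$. Hence the image of $P$ in $G/C_G(V)$ is a normal $p$-subgroup. It is trivial, because $G/C_G(V)$ acts faithfully and irreducibly on $V$.
\end{proof}

It is known that a subgroup is normal in a saturated fusion system if and only if it has a central series of strongly closed subgroups \cite[Section I.4]{AKO}. Theorem B allows much coarser series in this characterization.

\begin{cor}
Let $\F$ be a saturated fusion system over $S$ and let $U\leq S$ be strongly closed. The following are equivalent:
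\begin{enumerate}
\item $U$ is normal in $\F$,
\item there are weakly closed subgroups $1=T_0\leq T_1\leq\dots\leq T_n=U$ such that $T_j/T_{j-1}$ is powerfully embedded in $U/T_{j-1}$ for $1\leq j\leq n$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, take the upper central series of $U$. For the converse we use induction on $n$, the case $n=0$ being trivial. Theorem B gives $T_1\nor\F$, and induction gives $U/T_1\nor\F/T_1$. Since $[T_1,U]\leq\Phi(T_1)$, Lemma \ref{normal}(ii) shows that $U\nor\F$.
\end{proof}

The next consequence covers, in particular, every profinite group whose Sylow pro-$p$ subgroups are uniform.

\begin{cor}
\label{profinite}
Let $G$ be a profinite group with a powerful Sylow pro-$p$ subgroup $P$. Then $N_G(P)$ controls the fusion of closed subgroups of $P$, and restriction $H^*(G,\Fp)\to H^*(N_G(P),\Fp)$ is an isomorphism in continuous cohomology.
\end{cor}

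\begin{proof}
Suppose that $Q,Q^g\leq P$. For an open normal subgroup $K$ of $G$, let $Y_K$ be the set of $y\in G$ that normalize $PK$ and for which $gy^{-1}$ centralizes $QK/K$. These sets are closed and decrease with $K$. They are non-empty by Theorem C(1), applied to $G/K$. By compactness they have a common element $y$, and then $y\in N_G(P)$ and $gy^{-1}\in C_G(Q)$.

The group $N_G(P)$ is the inverse limit of the groups $N_{G/K}(PK/K)$. So the second assertion follows from Theorem C(2) on passing to the direct limit.
\end{proof}

Combined with the characterizations in \cite{GZ}, this makes control of fusion a consequence of a numerical equality.

\begin{cor}
Let $p\geq5$ and let $P$ be a Sylow $p$-subgroup of a finite or profinite group $G$. Then $N_G(P)$ controls $p$-fusion in each of the following cases:
\begin{enumerate}
\item $P$ is finite and $d(P)=\log_p|\Omega_1(P)|$,
\item $P$ is torsion-free $p$-adic analytic and $d(P)=\dim P$.
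\end{enumerate}
\end{cor}

\begin{proof}
In both cases $P$ is powerful by \cite{GZ}, and Corollary \ref{profinite} applies.
\end{proof}

Because Theorem A concerns all saturated fusion systems, it applies to blocks as well, where the defect group need not be a Sylow subgroup.

\begin{cor}
Let $b$ be a block of a finite group $G$ over an algebraically closed field of characteristic $p$, and let $(P,e)$ be a maximal $b$-Brauer pair. If $P$ is powerful, then $b$ is controlled: every morphism in its fusion system is induced by an element of $N_G(P,e)$. In particular, $b$ is nilpotent if and only if $N_G(P,e)=PC_G(P)$.
\end{cor}

\begin{proof}
The fusion system of $b$ over $P$ is saturated \cite[Section IV.3]{AKO}, and its group of automorphisms of $P$ is $N_G(P,e)/C_G(P)$. By definition, $b$ is nilpotent when this system is the fusion system of the group $P$. Both assertions now follow from Theorem A.
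\end{proof}

Of the two examples below, the first shows that powerful groups can be arbitrarily far from the groups treated in \cite{HP} and \cite{GW}. The second shows that the natural weakenings of our hypotheses fail.

\begin{eje}
Let $p$ be odd and $n\geq 2$, and let $M=\bigoplus_{i=1}^n(\Z/p^i\Z)e_i$. Define a nilpotent endomorphism $\nu$ of $M$ by $\nu(e_i)=pe_{i+1}$ for $i<n$ and $\nu(e_n)=0$. The $p$-group $P=M\rtimes\langle 1+\nu\rangle$ satisfies $[P,P]=\nu(M)\leq pM$. So it is powerful, and therefore resistant. On the other hand, $e_1$ has order $p$ and $\nu^{n-1}(e_1)=p^{n-1}e_n\neq0$. Thus $\Omega_1(P)$ is not contained in the term $Z_{n-1}(P)$ of the upper central series.
\end{eje}

\begin{eje}
Let $\F$ be the fusion system of $\SL_3(\Fp)$ over the upper unitriangular group $S$. All transvections are conjugate in $\SL_3(\Fp)$, and $S$ contains both central and non-central ones. Hence $S$ is not normal in $\F$.

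Here $\gamma_3(S)=1$. So none of the conditions $\gamma_k(P)\leq P^{p^i}$ with $k\geq3$, also studied in \cite{GZ}, can replace powerfulness in Theorem A. For odd $p$ we have $\log_p|\Omega_1(S)|=d(S)+1$, so the numerical equality cannot be relaxed even by one. For $p=2$ we have $[S,S]=S^2$, so $\mathbf p=4$ cannot be replaced by $2$.

The same system shows that both conditions on $T$ are needed in Theorem B. The centre $Z(S)$ is powerfully embedded in $S$, but it is not normal in $\F$. The subgroup of $S$ consisting of the identity and the transvections with the $S$-invariant plane as axis is abelian, hence powerful, and it is weakly closed. It is not strongly closed, and so it is not normal in $\F$ either.
\end{eje}

\end{document}
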